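\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eg}{\mathbf{e}}
\newcommand{\egb}{\bar{\mathbf{e}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the quenched limit theorems for transient random walks in random environment on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enriquez, Sabot, Tournier and Zindy showed that the quenched fluctuations of the hitting times of a transient, subdiffusive random walk in random environment on $\Z$ are close to a weighted sum of centered exponential variables, and they identified the Poisson limit of the weights. We give a short proof of these results. The approximation follows from an exact formula for the mean square distance between a hitting time and an exponential variable, together with H\"older's inequality. It holds in the quadratic Wasserstein distance and has an almost sure version with a polynomial rate. The Poisson limit and its intensity are deduced directly from the Kesten--Goldie theorem.
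\end{abstract}

\section{Introduction}

Solomon \cite{So} found that a random walk in an i.i.d.\ environment on $\Z$ can be transient and still have zero speed. Kesten, Kozlov and Spitzer \cite{KKS} then showed that the annealed fluctuations of its hitting times are governed by an exponent $\kappa$, and are stable of index $\kappa$ when $\kappa<2$. In that regime a fixed environment behaves differently. By the results of Peterson and Zeitouni \cite{PZ} and Peterson \cite{Pe}, the quenched laws almost surely have no limit.

A description of these laws was reached independently by Enriquez, Sabot, Tournier and Zindy \cite{ESTZ}, Peterson and Samorodnitsky \cite{PS}, and Dolgopyat and Goldsheid \cite{DG}. Each trap holds the walk for a nearly exponential time, and the means of these times form, asymptotically, a Poisson process. The statements of \cite{ESTZ} are in Wasserstein distance and include the value of the intensity.

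The three proofs are long. The one in \cite{ESTZ} separates high and low excursions of Sinai's potential \cite{Si}. It studies the high ones through conditioned walks in well-behaved environments, bounds the variance due to the low ones, and needs a further construction when $\kappa=1$. It also imports the tail estimates of \cite{ESZ1}. The proof in \cite{PS} builds on \cite{PZ,Pe}, in particular for the tail of the mean crossing time of an excursion. The proof in \cite{DG} analyzes clusters of sites with large expected occupation times, and assumes uniform ellipticity.

Here we prove the results of \cite{ESTZ} by one argument that treats all excursions and all $\kappa\in(0,2)$ alike. No estimate from the papers above is used. Besides textbook facts, the only input is the Kesten--Goldie theorem on the tail of a perpetuity, and the main approximation theorem does not need even that.

The results are stated in Section~\ref{s:results}, and Section~\ref{s:sketch} outlines the proof and the plan of the paper.

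\section{Notation and main results}\label{s:results}

Under $P$, let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$, and put $\rho_x:=(1-\omega_x)/\omega_x$. Under $P_{x,\omega}$, the Markov chain $(X_t)_{t\ge0}$ starts at $x$ and jumps from $y$ to $y+1$ with probability $\omega_y$, and to $y-1$ otherwise. We write $P_\omega:=P_{0,\omega}$. The corresponding expectations are $E$, $E_{x,\omega}$ and $E_\omega$.

\begin{assumptions}\leavevmode
\begin{itemize}
\item[(a)] For some $\kappa\in(0,2)$, $E[\rho_0^\kappa]=1$ and $E[\rho_0^\kappa\log^+\rho_0]<\infty$.
\item[(b)] The law of $\log\rho_0$ is nonlattice.
\end{itemize}
\end{assumptions}

Let $\tau(x):=\inf\{t\ge0:X_t=x\}$, and $\tau(x,y):=\tau(y)-\tau(x)$ for $0\le x\le y$. The potential is defined by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. Jensen's inequality gives $E[\log\rho_0]<0$, so $V(x)\to\mp\infty$ a.s.\ as $x\to\pm\infty$, at least linearly. Set
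\[
a^+:=\min\{y>a:V(y)\le V(a)\},\qquad e_0:=0,\qquad e_{p+1}:=e_p^+ .
\]
The intervals $[e_p,e_{p+1}]$ are the excursions of the potential, and their lengths are i.i.d. Let
\[
n(x):=\max\{p:e_p\le x\},\qquad Z_p:=E_\omega[\tau(e_p,e_{p+1})].
\]
The series $R:=\sum_{x\ge0}\ee^{V(x)}$ satisfies $P(R>t)\sim C_Kt^{-\kappa}$, where $C_K$ is Kesten's constant (see Section~\ref{ss:renewal}). Put
\[
m:=E[\rho_0^\kappa\log\rho_0],\qquad \lambda:=2^\kappa\kappa\,m\,C_K^2 .
\]

For $r=1,2$, the Wasserstein distance $W_r$ between two laws on $\mathbb R$ is the infimum of the $L^r$ distance over all couplings. We write $W_r^\omega(X,Y)$ for the distance between the laws of $X$ and $Y$ given $\omega$. Throughout, $\egb_p:=\eg_p-1$, where the $\eg_p$ are i.i.d.\ exponential variables of mean $1$, independent of the weights that multiply them.

The next three statements are Theorem~1, Theorem~2 and Corollary~1 of \cite{ESTZ}, with $W_2$ in place of $W_1$. Since $W_1\le W_2$, they contain the original ones.

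\begin{theorem}\label{t:1}
Under \textup{(a)} and \textup{(b)}, as $x\to\infty$,
\[
W_2^\omega\Biggl(\frac{\tau(x)-E_\omega[\tau(x)]}{x^{1/\kappa}},\ \frac1{x^{1/\kappa}}\sum_{p=0}^{n(x)-1}Z_p\egb_p\Biggr)\longrightarrow0\quad\text{in $P$-probability}.
\]
The same holds with $\lfloor x/E[e_1]\rfloor$ in place of $n(x)$.
\end{theorem}

\begin{theorem}\label{t:2}
Assume \textup{(a)} and \textup{(b)}. Fix any law on $[0,\infty)$ whose tail is equivalent to $\lambda E[e_1]t^{-\kappa}$, and let $\delta,\eps>0$. For every large $x$, one can couple $\omega$ with an i.i.d.\ sequence $\widehat Z=(\widehat Z_p)$ of that law so that, with probability greater than $1-\eps$,
\[
W_2\Biggl(\mathscr L\Bigl(\frac{\tau(x)-E_\omega[\tau(x)]}{x^{1/\kappa}}\Bigm|\omega\Bigr),\ \mathscr L\Bigl(\frac1{x^{1/\kappa}}\sum_{p=1}^{\lfloor x/E[e_1]\rfloor}\widehat Z_p\egb_p\Bigm|\widehat Z\Bigr)\Biggr)\le\delta .
\]
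\end{theorem}

\begin{corollary}\label{c:1}
Assume \textup{(a)} and \textup{(b)}, and let $\xi=(\xi_p)_{p\ge1}$ be a Poisson point process on $(0,\infty)$ with intensity $\lambda\kappa u^{-\kappa-1}\,du$. Then
\[
\mathscr L\Bigl(\frac{\tau(x)-E_\omega[\tau(x)]}{x^{1/\kappa}}\Bigm|\omega\Bigr)\longrightarrow\mathscr L\Bigl(\sum_{p\ge1}\xi_p\egb_p\Bigm|\xi\Bigr)
\]
in law, in the space of probability measures with finite second moment equipped with $W_2$.
\end{corollary}

Theorem~\ref{t:1} will come from the following almost sure estimate, in which the last excursion is cut at $x$.

\begin{theorem}\label{t:3}
Assume \textup{(a)} and \textup{(b)}, and let $0<s<\kappa$ with $s\le1$. Then, $P$-a.s.,
\[
W_2^\omega\Biggl(\tau(x)-E_\omega[\tau(x)],\ \sum_{p:\,e_p<x}E_\omega[\tau(e_p,e_{p+1}\wedge x)]\,\egb_p\Biggr)=O\bigl(x^{1/(2s)}\bigr).
\]
Taking $s>\kappa/2$ makes the right-hand side $o(x^{1/\kappa})$.
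\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(1)] The proofs of Theorems~\ref{t:1} and~\ref{t:3} use only that $E[\rho_0^\kappa]=1$ with $0<\kappa<2$, and that $\rho_0$ is not a.s.\ equal to $1$.
\item[(2)] In \cite{ESTZ} the constant $\lambda E[e_1]$ is written $2^\kappa C_U$, so that $C_U=\kappa mE[e_1]C_K^2$. The factor $\kappa$ is missing from the formula for $C_U$ printed in Theorem~2 there. This is a misprint: the factor is present in their Corollary~1, whose value of $\lambda$ agrees with ours.
\item[(3)] If $\kappa=1$, then \eqref{e:goldie} below gives $C_K=1/m$, so $\lambda=2/m$. If $\omega_0$ has law $\mathrm{Beta}(\alpha,\beta)$ with $0<\alpha-\beta<2$, then $\kappa=\alpha-\beta$ and $m=\Psi(\alpha)-\Psi(\beta)$, where $\Psi$ is the digamma function. In this case $1/R$ has law $\mathrm{Beta}(\kappa,\beta)$ by \cite{CL}. Hence $C_K=1/(\kappa\mathrm B(\kappa,\beta))$ and $\lambda=2^\kappa(\Psi(\alpha)-\Psi(\beta))/(\kappa\mathrm B(\kappa,\beta)^2)$.
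\end{itemize}
\end{remarks}

Several of our ingredients come from earlier work. The decomposition into excursions is that of \cite{PZ,ESTZ,PS}. The idea of reading an exponential variable from the geometric number of returns to the bottom of an excursion appears in \cite{ESZ2,ESTZ,PS}. We have not seen the identity of Proposition~\ref{p:identity} stated elsewhere, but it is a moment computation of Kac's type, and it is akin to the $W_1$ bounds of Pek\"oz and R\"ollin \cite{PR}. The unconditional form of Proposition~\ref{p:tail} is known: see \cite[Theorem~1.4]{PZ}, and \cite{ESZ1,ESTZ} for the constant. Our proof of it shares with \cite{KKS,PZ} the idea of splitting off an independent copy of $R$. Proposition~\ref{p:poisson} follows the conditional method of Freedman \cite{Fr} and Durrett and Resnick \cite{DR}.

Below, $C$ denotes a finite constant that may vary, and $\|U\|_s:=E[|U|^s]^{1/s}$ for $s>0$.

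\section{Sketch of the proof}\label{s:sketch}

Consider the two series
\[
A_x:=\sum_{y\le x}\ee^{V(x)-V(y)}=1+\rho_xA_{x-1},\qquad B_x:=\sum_{z\ge x}\ee^{V(z)-V(x)},
\]
and let $\cF_x:=\sigma(\omega_y:y\le x)$. Both series have the law of $R$. The first is $\cF_x$-measurable, and the second is independent of $\cF_x$.

\subsection{Exponential approximation (Sections~\ref{s:exit} and~\ref{s:thm1})}

We couple the crossing time of each excursion, high or low, with an exponential variable of the same mean, and we compute the mean square error exactly. A squared crossing time has moments only of order less than $\kappa/2$. In the error, however, the heavy-tailed series occur only in products of \emph{independent} factors, such as $A_uB_0$ with $u<0$. The error therefore has moments of every order less than $\kappa$. The errors of different excursions add up, and the ergodic theorem gives Theorem~\ref{t:3}, from which Theorem~\ref{t:1} follows.

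\subsection{Poisson limit (Sections~\ref{s:poisson} and~\ref{s:cor})}

When the mean crossing time of the excursion starting at $0$ is large, it is close to $2A_kB_k$, where $k$ is large but fixed. The tail of this product is given by Kesten's theorem, and a telescoping sum turns the remaining constant into Goldie's formula for $C_K$. We obtain the tail conditionally on the environment to the left, so the Poisson limit needs no mixing estimate. Corollary~\ref{c:1} and Theorem~\ref{t:2} follow by continuity.

\section{Preliminaries}

\subsection{Ladder points}\label{ss:ladder}

Let
\[
\cL:=\{a\in\Z:V(a)\le V(y)\text{ for all }y<a\}.
\]
The event $\{a\in\cL\}$ belongs to $\cF_a$. Almost surely, $V$ attains its minimum on each half-line $(-\infty,a]$, so $\cL$ is unbounded below. If $a\in\cL$, the next point of $\cL$ is $a^+$. Since $V(e_p)\to-\infty$, there is an a.s.\ finite $p_0$ such that
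\[
\cL\cap[0,\infty)=\{e_p:p\ge p_0\}.
\]
Define
\[
Y_a:=\ind_{\{a\in\cL\}}E_{a,\omega}[\tau(a^+)],\qquad a\in\Z .
\]
This sequence is stationary and ergodic under $P$. We have $Y_{e_p}=Z_p$ for $p\ge p_0$, and $Y_a=0$ at all other sites $a\ge0$.

\subsection{Quenched formulas}

The walk is that of the electrical network with conductance $\ee^{-V(z)}$ on the edge $\{z,z+1\}$. Put
\[
\pi(y):=\ee^{-V(y)}+\ee^{-V(y-1)},\qquad r(a,b):=\sum_{a\le z<b}\ee^{V(z)} .
\]
We use the following standard formulas (see \cite[Chapter~2]{LP}). For $a,y<b$, the mean number of visits to $y$ before $\tau(b)$, starting from $a$, is
\begin{equation}\label{e:green}
G_b(a,y)=\pi(y)\,r(a\vee y,b).
\end{equation}
Summing over $y$ gives
\begin{equation}\label{e:mean}
E_{a,\omega}[\tau(b)]=\sum_{a\le z<b}(2A_z-1).
\end{equation}
For $0<z<b$, the mean number of visits to $z$ before $\tau(0)\wedge\tau(b)$ is largest when the walk starts at $z$. It then equals $\pi(z)$ times the effective resistance between $z$ and $\{0,b\}$. Hence, for $0<y<b$,
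\begin{equation}\label{e:exit}
E_{y,\omega}[\tau(0)\wedge\tau(b)]\le\sum_{0<z<b}\pi(z)\frac{r(0,z)\,r(z,b)}{r(0,b)} .
\end{equation}

\subsection{Moment and renewal estimates}\label{ss:renewal}

By strict convexity, $E[\rho_0^s]<1$ for $0<s<\kappa$. For such $s$, the norms $\|\ee^{V(x)}\|_s$ decay geometrically. Since $\|\cdot\|_s^{s\wedge1}$ is subadditive, we get
\begin{equation}\label{e:Rmom}
\|R\|_s<\infty\qquad(0<s<\kappa).
\end{equation}
Let
\[
\Lambda_k:=\{0\in\cL,\ e_1>k\}\quad(k\ge0),\qquad M_u:=\sum_{y\le u}\ee^{-V(y)},\qquad M:=M_{e_1-1}.
\]
Note that $\Lambda_0=\{0\in\cL\}$, $\Lambda_k\in\cF_k$, and $\sum_{y\le u}\pi(y)\le2M_u$.

\begin{lemma}\label{l:light}
The variable $e_1$ has an exponential tail. For every $\ell>0$, there are $C<\infty$ and $\theta<1$ such that
\[
\|M_{-k}\ind_{\Lambda_0}\|_\ell+\|M\ind_{\Lambda_k}\|_\ell\le C\theta^k\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
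We may assume $\ell\ge1$. Let $\gamma:=E[\rho_0^{\kappa/2}]<1$. Then $P(e_1>k)\le P(V(k)\ge0)\le\gamma^k$. On $\Lambda_0$ we have $\ee^{-V(y)}\le1$ for all $y<e_1$. Thus, for $y\le0$,
\[
E[\ee^{-\ell V(y)};\Lambda_0]\le E[\ee^{-\kappa V(y)/2}]=\gamma^{|y|},
\]
and Minkowski's inequality bounds the first term. For the second, use $M\le M_0+e_1$ and the Cauchy--Schwarz inequality.
\end{proof}

The last fact is needed only from Section~\ref{s:poisson} on. By the theorem of Kesten \cite{Ke} and Goldie \cite[Theorem~4.1]{Go}, under (a) and (b) we have $0<m<\infty$ and
\begin{equation}\label{e:goldie}
\lim_{t\to\infty}t^\kappa P(R>t)=C_K=\frac{E[R^\kappa-(R-1)^\kappa]}{\kappa m}\in(0,\infty).
\end{equation}
In particular, $P(R>t)\le Ct^{-\kappa}$ for all $t>0$. Let $w\ge0$ be $\cF_x$-measurable with $E[w^\kappa]<\infty$. Independence and dominated convergence give
\begin{equation}\label{e:breiman}
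t^\kappa P(wB_x>t\mid\cF_x)\le Cw^\kappa,\qquad t^\kappa P(wB_x>t\mid\cF_x)\xrightarrow[t\to\infty]{L^1}C_Kw^\kappa .
\end{equation}

\section{Exit time from an excursion}\label{s:exit}

\subsection{The coupling}

For $a<b$, define
\[
D(a,b):=E_{a,\omega}[\tau(b)]+2\sum_{y<b}G_b(a,y)\,E_{y,\omega}[\tau(a)\wedge\tau(b)].
\]
Every term is nondecreasing in $b$, and hence so is $D(a,b)$.

\begin{proposition}\label{p:identity}
Let $T:=\tau(b)$ and $\mu:=E_{a,\omega}[T]<\infty$. From the path up to time $T$ and independent extra randomness, one can construct a variable $\eg$ that is exponential of mean $1$ under $P_{a,\omega}$ and satisfies
\[
E_{a,\omega}[(T-\mu\eg)^2]=D(a,b).
\]
\end{proposition}

\begin{proof}
Write $G(y):=G_b(a,y)$, $h(y):=E_{y,\omega}[T]$ and $\chi(y):=P_{y,\omega}(\tau(a)<T)$. The number $N$ of visits to $a$ before $T$ is geometric on $\{1,2,\dots\}$, with mean $G(a)$. Let $\eta_1,\eta_2,\dots$ be i.i.d.\ exponential variables of mean $1$, independent of the walk. Then
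\[
\eg:=(\eta_1+\dots+\eta_N)/G(a)
\]
is exponential of mean $1$, and its conditional mean given the walk is $N/G(a)$. We have the pathwise identities
\begin{align*}
T^2&=2\sum_{k<T}(T-k)-T,\\
TN&=\sum_{k<T}\#\{j\in[k,T):X_j=a\}+\sum_{j<T}\ind_{\{X_j=a\}}(T-j-1).
\end{align*}
Take expectations, using the Markov property and $G_b(y,a)=\chi(y)G(a)$. This gives
\[
E_{a,\omega}[T^2]=2\sum_yG(y)h(y)-\mu,\qquad E_{a,\omega}[T\eg]=\sum_yG(y)\chi(y)+\mu-1 .
\]
The second quantity is finite, because $\sum_yG(y)=\mu$. As $\eg$ has second moment $2$, we obtain, in $[0,\infty]$,
\[
E_{a,\omega}[(T-\mu\eg)^2]=\mu+2\sum_yG(y)\bigl(h(y)-\mu\chi(y)\bigr).
\]
Finally, $h(y)-\mu\chi(y)=E_{y,\omega}[\tau(a)\wedge T]$ by the strong Markov property.
\end{proof}

\subsection{Moments of the error}

Let $\Delta_a:=\ind_{\{a\in\cL\}}D(a,a^+)$. This sequence is stationary and ergodic, and $\Delta_a\ge Y_a$.

\begin{proposition}\label{p:moment}
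For every $0<s<\kappa$, we have $E[\Delta_0^s]<\infty$.
\end{proposition}

\begin{proof}
We bound the terms of $D(0,e_1)$. By \eqref{e:green},
\[
G_{e_1}(0,y)\le\pi(y)\,r(0,e_1)\le\pi(y)B_0 .
\]
In particular, $E_\omega[\tau(e_1)]\le2MB_0$. For $y<0$, \eqref{e:mean} gives $E_{y,\omega}[\tau(0)]\le2\sum_{y\le u<0}A_u$. The term $y=0$ vanishes. For $0<y<e_1$, we use \eqref{e:exit}, whose denominator cancels the factor $r(0,e_1)$, together with $\pi(z)r(z,e_1)\le B_{z-1}+B_z$. Summing over $y$, we find
\begin{equation}\label{e:key}
\Delta_0\le2\,(M\ind_{\Lambda_0})\,B_0+8\sum_{u<0}(M_u\ind_{\Lambda_0})\,A_uB_0+4\sum_{z>0}(M\ind_{\Lambda_z})\,r(0,z)(B_{z-1}+B_z).
\end{equation}

Fix $s'\in(s,\kappa)$. For $u<0$, the variables $A_u$ and $B_0$ are independent. The variable $r(0,z)$ is at most $R$ and is $\cF_{z-1}$-measurable, so it is independent of $B_{z-1}+B_z$. By \eqref{e:Rmom}, the variables
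\[
B_0,\qquad A_uB_0,\qquad r(0,z)(B_{z-1}+B_z)
\]
are therefore bounded in $L^{s'}$, uniformly in $u$ and $z$. Apply H\"older's inequality with $1/s=1/\ell+1/s'$, and Lemma~\ref{l:light}. The terms of \eqref{e:key} then have finite $L^s$ norms, which decay geometrically in $|u|$ and in $z$. We conclude by the subadditivity of $\|\cdot\|_s^{s\wedge1}$.
\end{proof}

In particular, a.s.\ all crossing times between consecutive points of $\cL$ have a finite quenched second moment. Every interval $[a,b]$ is covered by finitely many such crossings. Hence $D(a,b)<\infty$ a.s.\ for all $a<b$.

\section{Proof of Theorems \ref{t:3} and \ref{t:1}}\label{s:thm1}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Under $P_\omega$, the times $T_p:=\tau(e_p,e_{p+1}\wedge x)$, for $e_p<x$, come from independent pieces of the path, and their sum is $\tau(x)$. Apply Proposition~\ref{p:identity} to each piece, with independent extra randomness. This produces i.i.d.\ exponential variables $\eg_p$ such that the differences $T_p-E_\omega[T_p]\eg_p$ are independent and centered. The square of the distance in Theorem~\ref{t:3} is thus at most
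\[
E_\omega\Bigl[\Bigl(\sum_{p:\,e_p<x}\bigl(T_p-E_\omega[T_p]\eg_p\bigr)\Bigr)^2\Bigr]=\sum_{p:\,e_p<x}D(e_p,e_{p+1}\wedge x)\le\sum_{p<p_0}D(e_p,e_{p+1})+\sum_{0\le a<x}\Delta_a .
\]
The first sum on the right is finite and does not depend on $x$. Since $s\le1$, the second is at most $(\sum_{0\le a<x}\Delta_a^s)^{1/s}$. This is $O(x^{1/s})$ a.s., by Proposition~\ref{p:moment} and the ergodic theorem.
\end{proof}

For a square-summable family $z=(z_i)$, let $\Phi(z)$ be the law of $\sum_iz_i\egb_i$. It depends only on the multiset of nonzero entries of $z$. Using the same exponential variables on both sides, we see that
\begin{equation}\label{e:lip}
W_2(\Phi(z),\Phi(z'))\le|z-z'|,
\end{equation}
where $|\cdot|$ is the $\ell^2$ norm.

\begin{proof}[Proof of Theorem~\ref{t:1}]
We compare four families of weights: the one in Theorem~\ref{t:3}, the two in Theorem~\ref{t:1}, and $(Y_a)_{0\le a<x}$. Index them all by sites, placing the $p$th weight at $e_p$ and filling in with zeros.

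Let $I_x:=[x-x^{3/4},x+x^{3/4}]$. The increments of $(e_p)$ are i.i.d.\ with finite variance. By Chebyshev's inequality, $e_{n(x)}$ and $e_{\lfloor x/E[e_1]\rfloor}$ both lie in $I_x$ with probability tending to $1$. On this event, the four families agree outside $I_x\cup\{e_p:p<p_0\}$. The squared distance between any two of them is then at most
\[
\sum_{p<p_0}Z_p^2+\sum_{a\in I_x}Y_a^2 .
\]
The first sum does not depend on $x$. For the second, take $s\in(3\kappa/4,\kappa)$. Since $s/2<1$ and $Y_0\le\Delta_0$,
\[
E\Bigl[\Bigl(\sum_{a\in I_x}Y_a^2\Bigr)^{s/2}\Bigr]\le(2x^{3/4}+1)E[\Delta_0^s]=o(x^{s/\kappa}).
\]
So the four families are within $o(x^{1/\kappa})$ of each other, in probability. Theorem~\ref{t:1} now follows from Theorem~\ref{t:3} and \eqref{e:lip}.
\end{proof}

The same proof shows that, in $P$-probability,
\begin{equation}\label{e:site}
W_2\Bigl(\mathscr L\Bigl(\frac{\tau(x)-E_\omega[\tau(x)]}{x^{1/\kappa}}\Bigm|\omega\Bigr),\ \Phi\bigl((x^{-1/\kappa}Y_a)_{0\le a<x}\bigr)\Bigr)\longrightarrow0 .
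\end{equation}

\section{Poisson limit of the mean crossing times}\label{s:poisson}

\subsection{The conditional tail}

\begin{proposition}\label{p:tail}
As $t\to\infty$, the variable $\psi_t:=t^\kappa P(Y_0>t\mid\cF_0)$ converges in $L^1$ to a limit $\psi$ with $E[\psi]=\lambda$.
\end{proposition}

\begin{proof}
We have $E[A_z^\kappa;\Lambda_0]<\infty$ for every $z\ge0$. For $z=0$ this is Lemma~\ref{l:light}, as $A_0=M_0$. It extends by induction, since $A_z=1+\rho_zA_{z-1}$ and $E[\rho_z^\kappa]=1$. For $k\ge0$, put
\[
Y^{(k)}:=2A_kB_k\ind_{\Lambda_k},\qquad c_k:=E[A_k^\kappa;\Lambda_k]<\infty .
\]

\emph{Step 1: $\delta_k:=\limsup_{t\to\infty}t^\kappa P(|Y_0-Y^{(k)}|>t)$ tends to $0$ as $k\to\infty$.}
By \eqref{e:mean}, on $\Lambda_0$,
\[
Y_0+e_1=2\sum_{y\le z,\ 0\le z<e_1}\ee^{V(z)-V(y)},\qquad\text{while}\qquad 2A_kB_k=2\sum_{y\le k\le z}\ee^{V(z)-V(y)} .
\]
Suppose that $e_1>k$. A pair $(y,z)$ that occurs only in the first sum has $z<k$ or $k<y<e_1$. A pair that occurs only in the second has $y\le e_1\le z$. Therefore
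\[
|Y_0-Y^{(k)}|\le\ind_{\Lambda_0}\Bigl(e_1+2\sum_{0\le z<k}A_z\Bigr)+2\sum_{y>k}w_yB_y,\qquad w_y:=\ind_{\Lambda_y}+A_y\ind_{\Lambda_0\cap\{e_1=y\}} .
\]
If $e_1\le k$, the first term alone bounds $Y_0$, so the inequality holds in all cases.

The first term has a finite moment of order $\kappa$, so its tail is $o(t^{-\kappa})$. The weight $w_y$ is $\cF_y$-measurable. Since $A_{e_1}\le1+M\le2M$, it satisfies $w_y\le2M\ind_{\Lambda_{y-1}}$. For $k\ge1$ we have $\sum_{y>k}y^{-2}\le1$, so \eqref{e:breiman} and Lemma~\ref{l:light} give
\[
\delta_k\le\sup_{t>0}\,t^\kappa\sum_{y>k}P\Bigl(w_yB_y>\frac t{4y^2}\Bigr)\le C\sum_{y>k}y^{2\kappa}E[w_y^\kappa]\xrightarrow[k\to\infty]{}0 .
\]

\emph{Step 2: $c_k\to\kappa mC_K$.}
By translation invariance, $c_j$ is the expectation of $A_0^\kappa$ on the event that $-j$ is the last point of $\cL$ in $(-\infty,0]$. It is also the expectation of $A_{-1}^\kappa$ on the event that $-j-1$ is the last point of $\cL$ in $(-\infty,-1]$. Let $F_k:=\{\cL\cap[-k,-1]\neq\emptyset\}$, which belongs to $\cF_{-1}$. Then
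\[
\sum_{j=0}^kc_j=E[A_0^\kappa;F_k\cup\Lambda_0],\qquad\sum_{j=0}^{k-1}c_j=E[A_{-1}^\kappa;F_k]=E[(A_0-1)^\kappa;F_k].
\]
The last equality uses $A_0-1=\rho_0A_{-1}$ and $E[\rho_0^\kappa]=1$. Subtracting, we get
\[
c_k=E[A_0^\kappa-(A_0-1)^\kappa;F_k]+E[A_0^\kappa;\Lambda_0\setminus F_k].
\]
The events $F_k$ increase to an event of probability $1$. The first term thus tends to $\kappa mC_K$, by monotone convergence and \eqref{e:goldie}. The second tends to $0$, because $c_0<\infty$.

\emph{Step 3: conclusion.}
By \eqref{e:breiman}, $t^\kappa P(Y^{(k)}>t\mid\cF_0)$ converges in $L^1$ to
\[
\psi^{(k)}:=2^\kappa C_KE[A_k^\kappa\ind_{\Lambda_k}\mid\cF_0],
\]
and $E[\psi^{(k)}]=2^\kappa C_Kc_k\to\lambda$ by Step~2. Let $\eps\in(0,1)$. If exactly one of $Y_0$ and $Y^{(k)}$ exceeds $t$, then either $|Y_0-Y^{(k)}|>\eps t$ or $(1-\eps)t<Y^{(k)}\le(1+\eps)t$. Hence
\[
\limsup_{t\to\infty}\|\psi_t-\psi^{(k)}\|_1\le\eps^{-\kappa}\delta_k+E[\psi^{(k)}]\bigl((1-\eps)^{-\kappa}-(1+\eps)^{-\kappa}\bigr).
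\]
Letting $k\to\infty$ and then $\eps\to0$, we see that the left-hand side tends to $0$ as $k\to\infty$. So $\psi_t$ is Cauchy in $L^1$ as $t\to\infty$, and its limit has mean $\lim_kE[\psi^{(k)}]=\lambda$.
\end{proof}

\subsection{The point process}

\begin{proposition}\label{p:poisson}
As $x\to\infty$, the point process formed by the nonzero values among $(x^{-1/\kappa}Y_a)_{0\le a<x}$ converges in law to $\xi$, for the vague topology on $(0,\infty]$.
\end{proposition}

\begin{proof}
Let $g:[0,\infty)\to[0,1]$ be a finite linear combination of indicators $\ind_{(u,\infty)}$ with $u>0$. Put
\[
c:=\int_0^\infty g(u)\lambda\kappa u^{-\kappa-1}\,du,\qquad g_a:=g(x^{-1/\kappa}Y_a),\qquad q_a:=E[g_a\mid\cF_a].
\]
It suffices to show that $E[\prod_{0\le a<x}(1-g_a)]\to\ee^{-c}$. Indeed, this is the convergence of the joint generating functions of the numbers of points in disjoint intervals.

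Let $\psi\circ\sigma^a$ denote $\psi$ evaluated at the environment seen from $a$. By Proposition~\ref{p:tail}, stationarity and linearity in $g$,
\[
\sum_{0\le a<x}\Bigl\|q_a-\frac c{\lambda x}\,\psi\circ\sigma^a\Bigr\|_1\longrightarrow0 .
\]
The ergodic theorem then shows that $\sum_{0\le a<x}q_a\to c$ and $\max_{0\le a<x}q_a\to0$ in probability.

Let $J$ be the largest $j\le x$ such that $\sum_{0\le a<j}q_a\le c+1$. Then $\{J>a\}\in\cF_a$ and $P(J=x)\to1$. Define
\[
\Pi_j:=\prod_{0\le a<j\wedge J}(1-g_a)\ee^{q_a}\le\ee^{c+1}.
\]
If $a\notin\cL$, then $g_a=q_a=0$ and $\Pi_{a+1}=\Pi_a$. If $a\in\cL$, then $b^+\le a$ for all $b<a$, so $\Pi_a\ind_{\{a\in\cL\}}$ is $\cF_a$-measurable by \eqref{e:mean}. Conditioning on $\cF_a$ therefore gives
\[
E[\Pi_{a+1}-\Pi_a]=E\bigl[\ind_{\{J>a\}}\Pi_a\bigl((1-q_a)\ee^{q_a}-1\bigr)\bigr].
\]
Since $|(1-q)\ee^q-1|\le q^2$ on $[0,1]$, summing over $a$ yields
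\[
|E[\Pi_x]-1|\le(c+1)\,\ee^{c+1}E\Bigl[\max_{0\le a<x}q_a\Bigr]\longrightarrow0 .
\]
Finally, $\Pi_x-\ee^c\prod_{0\le a<x}(1-g_a)$ is bounded and tends to $0$ in probability.
\end{proof}

\section{Proof of Corollary \ref{c:1} and Theorem \ref{t:2}}\label{s:cor}

Let $z_x$ be either of the two families
\[
(x^{-1/\kappa}Y_a)_{0\le a<x}\qquad\text{and}\qquad(x^{-1/\kappa}\widehat Z_p)_{1\le p\le x/E[e_1]} .
\]
Both converge to $\xi$ as point processes. For the first this is Proposition~\ref{p:poisson}, and for the second it is the binomial approximation to the Poisson law. In both cases the mean number of entries larger than $u$ is at most $Cu^{-\kappa}$, for all $u>0$ and $x\ge1$. For the first family this follows from Proposition~\ref{p:tail}. We claim that
\begin{equation}\label{e:philim}
\Phi(z_x)\longrightarrow\Phi(\xi)\quad\text{in law, for }W_2 .
\end{equation}

For $\eta>0$, let $z^\eta$ be the family $z$ with its entries not exceeding $\eta$ replaced by $0$. Almost surely, $\xi$ has finitely many points above $\eta$, and none at $\eta$ or $\infty$. By \eqref{e:lip} and the continuous mapping theorem, $\Phi(z_x^\eta)\to\Phi(\xi^\eta)$ in law. Moreover, since $\kappa<2$,
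\[
E\bigl[|z_x-z_x^\eta|^2\bigr]\le\int_0^\eta2u\cdot Cu^{-\kappa}\,du\le C\eta^{2-\kappa}.
\]
The same bound holds for $\xi$, which is in particular square-summable. Letting $\eta\to0$ and using \eqref{e:lip} proves \eqref{e:philim}; see \cite[Theorem~3.2]{Bi}.

Corollary~\ref{c:1} follows from \eqref{e:site} and from \eqref{e:philim} for the first family.

By Corollary~\ref{c:1} and by \eqref{e:philim} for the second family, the two random measures in Theorem~\ref{t:2} converge in law to the same limit, in a Polish space. The Prokhorov distance between their laws therefore tends to $0$. By Strassen's theorem \cite[Section~6]{Bi}, for large $x$ they can be coupled so that their $W_2$ distance exceeds $\delta$ with probability less than $\eps$. Given this pair, sample $\omega$ from its conditional law given the first measure, and $\widehat Z$ from its conditional law given the second. This is the coupling required in Theorem~\ref{t:2}.\qed

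\end{document}
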